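# A short proof of derived Knörrer periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirano's derived Knörrer periodicity identifies the derived factorization category on the zero scheme of a regular section with one on the total space of a vector bundle. We give a short, self-contained proof using Koszul complexes and a truncation lemma. It needs no singularity categories, compactification, Grothendieck duality or integral kernels, and no earlier case of the theorem. It also removes the assumptions that the base is smooth, the group reductive, the restricted potential flat, and the field algebraically closed of characteristic zero.

## 1. Introduction

Let $G$ be an affine algebraic group over a field $k$, let $\chi$ be a character of $G$, and let $X$ be a separated $G$-scheme of finite type over $k$. Let $\mathcal E$ be an equivariant vector bundle of rank $r$ on $X$. Let $s$ be an invariant section of $\mathcal E^\vee$, with zero scheme $j:Z\hookrightarrow X$. Put $V=\operatorname{Spec}_X\operatorname{Sym}(\mathcal E(\chi)^\vee)$, and write
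$$q:V\to X,\qquad p:V|_Z\to Z,\qquad i:V|_Z\hookrightarrow V$$
for the natural maps. The section $s$ defines a fibrewise linear, $\chi$-semi-invariant function $Q_s$ on $V$.

**Theorem.** *Suppose that $s$ is regular, meaning that its Koszul complex resolves $\mathcal O_Z$. Then for every $\chi$-semi-invariant function $W$ on $X$, the functor*
$$\Phi=i_*p^*:\ \mathrm{Dcoh}_G(Z,\chi,W|_Z)\longrightarrow \mathrm{Dcoh}_G(V,\chi,q^*W+Q_s)$$
*is an equivalence.*

The categories are those of [H], recalled in §2. No idempotent completion is taken.

### Previous results

The local prototype is due to Knörrer [K]. Orlov [O] identified the singularity category of the zero scheme of a regular section with that of a hypersurface in a projective bundle; see also Burke and Walker [BW]. Isik [I] and Shipman [S] proved the case where $X$ is smooth, $W=0$, and $G=\mathbb G_m$ acts only on the fibres.

Hirano [H, Theorems 1.2 and 4.2] proved the theorem under the following extra hypotheses:

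- $k$ is algebraically closed of characteristic zero;
- $X$ is smooth and quasi-projective;
- $G$ is reductive;
- $W|_Z$ is flat.

He defines regularity by $\operatorname{codim}Z=r$. This implies our condition because a smooth variety is Cohen–Macaulay.

Hirano and Ouchi [HO] give a slight generalization, still with $X$ smooth and $G$ reductive. For $W=0$ on a smooth affine base, Toda [To] treats derived zero loci by Koszul duality. In the $\mathbb Z/2$-graded case, his comparison with the absolute derived category is stated after idempotent completion. We do not treat derived zero loci.

### What is new

The simplest earlier proof of the full theorem that I know is Hirano's. For full faithfulness, it uses Grothendieck duality for factorizations and convolution of integral kernels, and then reductivity to restore equivariance. For essential surjectivity, it extends the Efimov–Positselski comparison with relative singularity categories [EP] to the equivariant setting, compactifies $V$, and invokes Orlov's theorem.

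The proof below replaces these steps by two direct arguments.

1. Every coherent factorization on $V$ has a Koszul resolution. A truncation of it is a finite extension of contractible objects and objects $\Phi F$ (§4).
2. Full faithfulness follows from one commutative square of ordinary complexes, three sides of which are quasi-isomorphisms (§5).

Both arguments are equivariant from the start and use none of the four extra hypotheses. I have not found the theorem in this generality in the literature. Apart from textbook homological algebra, the only inputs are (F1) and (F2) below.

Several ingredients are familiar. The functors $\kappa$ and $S\otimes\kappa$ below come from Koszul duality [BGG, MR, P], which is used for $W=0$ in [I, To]. A Koszul resolution of the diagonal also appears in Teleman's proof for quadratic bundles [Te]. Lemmas 1 and 3 are forms of Positselski's basic results on coderived categories [P, EP], proved here directly. Lemma 2 adapts Deligne's décalage [D, §1.3] to factorizations.

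## 2. Three lemmas on factorizations

All sheaves are equivariant and quasi-coherent, and all morphisms are equivariant. Formulas with elements refer to local sections. Let $Y$ be a separated $G$-scheme of finite type over $k$. We use two standard facts.

**(F1)** Every sheaf on $Y$ is the directed union of its coherent subsheaves ([LMB, Proposition 15.4], applied to $[Y/G]$). Thus $\mathrm{Qcoh}_GY$ is a locally Noetherian Grothendieck category.

**(F2)** A Grothendieck category has enough injectives. If it is locally Noetherian, direct sums of injectives are injective [Ga].

Put $\mathcal R=\bigoplus_{n\in\mathbb Z}\mathcal O_Y(\chi^n)$, with $\mathcal O_Y(\chi^n)$ in degree $2n$. A *periodic sheaf* is a graded $\mathcal R$-module $N=\bigoplus_b N^b$. Its *components* $N^b$ satisfy $N^{b+2}=N^b(\chi)$. We call $N$ *coherent* if its components are.

A $\chi$-semi-invariant function $w$ is an invariant section of $\mathcal R$ of degree 2. A *factorization* of $w$ is a periodic sheaf with an $\mathcal R$-linear endomorphism $d$ of degree 1 such that $d^2=w$. This is the same as the usual diagram $N^{-1}\to N^0\to N^{-1}(\chi)$.

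Factorizations and degree-zero maps commuting with $d$ form an abelian category. The $\mathcal R$-linear maps of all degrees form a complex $\operatorname{Hom}^\bullet(F,N)$. The morphisms in the homotopy category are $[F,N]=H^0\operatorname{Hom}^\bullet(F,N)$.

In the homotopy category of coherent factorizations, the totalizations of short exact sequences generate a thick subcategory, whose objects are called *acyclic*. The Verdier quotient by this subcategory is $\mathrm{Dcoh}_G(Y,\chi,w)$.

For $F$ coherent and $N$ arbitrary, define
$$\mathbb H(F,N)=\varinjlim_{\tilde F\to F}\,[\tilde F,N].$$
This filtered colimit runs over homotopy classes of maps with $\tilde F$ coherent and with acyclic cone. If $N$ is coherent, then $\mathbb H(F,N)=\operatorname{Hom}_{\mathrm{Dcoh}}(F,N)$ by the calculus of fractions.

Call $N$ *null* if $\mathbb H(F,N)=0$ for all coherent $F$. Call a map a *weak equivalence* if it induces bijections on all $\mathbb H(F,-)$. By Yoneda's lemma, a weak equivalence between coherent factorizations is an isomorphism in $\mathrm{Dcoh}$.

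**Lemma 1.** *Contractible factorizations are null. Null factorizations are closed under shifts, directed unions and extensions. An injection with null cokernel, or a surjection with null kernel, is a weak equivalence.*

*Proof.* Each $[\tilde F,-]$ is a cohomological functor on the homotopy category and commutes with directed unions. The same therefore holds for $\mathbb H(F,-)$. Also $\mathbb H(F,N[1])=\mathbb H(F[-1],N)$. This handles contractibles, shifts and unions.

A coherent periodic subsheaf $L\subset N$ lies in the coherent subfactorization $L+dL$. So $N$ is the directed union of its coherent subfactorizations $A$, by (F1). A short exact sequence $0\to N'\to N\to N''\to0$ is then the directed union of the coherent sequences
$$0\to A\cap N'\to A\to A/(A\cap N')\to0.$$
Hence its totalization is null. Thus $\mathbb H(F,-)$ takes short exact sequences to long exact sequences, which gives the remaining claims. ∎

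By a *filtration* of a factorization $N$ we mean periodic subsheaves $N_n$, zero for $n<0$, such that
$$N_n\subset N_{n+1},\qquad \bigcup_nN_n=N,\qquad dN_n\subset N_{n+1}.$$
Since $d^2=w$ preserves each $N_n$, the map $d$ makes $\operatorname{gr}N$ into an ordinary complex
$$0\to\operatorname{gr}_0N\to\operatorname{gr}_1N\to\cdots.$$
Put
$$N_n^-=N_n\cap d^{-1}(N_n),\qquad N_n^+=N_n+dN_n.$$
These are subfactorizations, and they form an exhaustive chain
$$0=N_{-1}^+\subset N_0^-\subset N_0^+\subset N_1^-\subset N_1^+\subset\cdots.\tag{1}$$
The factorization $\mathcal H^n(N)=N_n^-/N_{n-1}^+$ has underlying periodic sheaf $H^n(\operatorname{gr}N)$.

**Lemma 2 (truncation).** *Each $N_n^+/N_n^-$ is contractible. If $H^n(\operatorname{gr}N)=0$ for all $n>m$, then $N_m^-\to N$ is a weak equivalence. In particular, $N$ is null if $\operatorname{gr}N$ is exact.*

*Proof.* Define $h$ on $N_n^+/N_n^-$ by $h(x+dx')=x'$ for $x,x'\in N_n$. It is well defined: if $x+dx'\in N_n^-$, then $dx'\in N_n$, so $x'\in N_n^-$. It is a contraction because
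$$(dh+hd)(x+dx')=dx'+h(wx'+dx)=dx'+x.$$
Under the vanishing hypothesis, (1) exhibits $N/N_m^-$ as a directed union of finite extensions of contractibles. Now apply Lemma 1. The last assertion is the case $m=-1$. ∎

For example, let $0\to N\to J_0\to J_1\to\cdots$ be an exact sequence of factorizations, and let $\operatorname{Tot}J=\bigoplus_mJ_m[-m]$ be the totalization. Then
$$N\to\operatorname{Tot}J\ \text{ is a weak equivalence.}\tag{2}$$
Indeed, this map is injective, and filtering its cokernel by $m\le n$ gives the exact complex $0\to J_0/N\to J_1\to\cdots$.

**Lemma 3.** *Let $F$ be coherent, and suppose that $\operatorname{Ext}^{>0}(F^b,N^c)=0$ in $\mathrm{Qcoh}_GY$ for all $b,c$. Then $[F,N]\to\mathbb H(F,N)$ is bijective.*

*Proof.* First suppose that $N$ has injective components. Then $\operatorname{Hom}^\bullet(-,N)$ is exact. It therefore sends totalizations of short exact sequences, and hence all acyclic objects, to exact complexes. So every map $[F,N]\to[\tilde F,N]$ in the colimit is bijective.

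In general, choose an embedding $\iota:N\to E$ into a periodic sheaf with injective components. Then $x\mapsto(\iota x,\iota dx)$ embeds $N$ in the factorization $E\oplus E[1]$ with $d(e,e')=(e',we)$. Iterating gives a resolution $N\to J_\bullet$ by factorizations with injective components. By (F2), $\operatorname{Tot}J$ also has injective components.

The Ext hypothesis shows that
$$0\to\operatorname{Hom}^\bullet(F,N)\to\operatorname{Hom}^\bullet(F,J_0)\to\operatorname{Hom}^\bullet(F,J_1)\to\cdots$$
is exact. Its direct-sum total complex is exact, being the union of the total complexes of its finite canonical truncations. Since $\operatorname{Hom}^\bullet(F,-)$ commutes with direct sums, we obtain
$$[F,N]\cong[F,\operatorname{Tot}J]\cong\mathbb H(F,\operatorname{Tot}J)\cong\mathbb H(F,N),$$
where the last step is (2). ∎

## 3. The Koszul functor

From now on, factorizations on $X$ and $Z$ have potential $W$, and those on $V$ have potential $W+Q_s$. Tensor products are over $\mathcal O_X$. We regard sheaves on $Z$ and $V$ as sheaves on $X$ by pushing forward.

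Let $S=\operatorname{Sym}\mathcal E^\vee$, with generators in degree 2, and let $\Lambda=\bigwedge\mathcal E^\vee$, with generators in degree 1. The grading absorbs the twists by $\chi$: we have $q_*\mathcal R_V=S\otimes\mathcal R_X$. So a periodic sheaf on $V$ is a periodic sheaf on $X$ with a compatible graded action of $S$, and $q^*=S\otimes-$.

A local basis of $\mathcal E^\vee$ gives generators $y_1,\dots,y_r$ of $S$, generators $\xi_1,\dots,\xi_r$ of $\Lambda$, and coordinates $s_1,\dots,s_r$ of $s$. Then $Q_s=\sum s_ay_a$, and
$$\Phi F=q^*j_*F=S\otimes F.$$
The functor $\Phi$ is exact and preserves coherence, so it preserves acyclic objects.

For a factorization $M$ on $V$, put
$$\Psi M=\{x\in M: s_1x=\dots=s_rx=0\}.$$
This is a factorization on $Z$, since $Q_s$ kills it. The usual adjunctions give
$$\operatorname{Hom}^\bullet(\Phi F,M)=\operatorname{Hom}^\bullet(F,\Psi M).\tag{3}$$

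Let $\partial_a=\partial/\partial\xi_a$ denote contraction on $\Lambda$. On $\Lambda\otimes M$ consider the operators
$$\sigma=\sum s_a\xi_a,\qquad \tau=\sum y_a\partial_a.$$
They are equivariant and independent of the basis. They satisfy $\sigma^2=\tau^2=0$ and $\sigma\tau+\tau\sigma=Q_s$.

Let $d_M$ act on $\Lambda^\ell\otimes M$ with the sign $(-1)^\ell$, so that it anticommutes with $\xi_a$ and $\partial_a$. Define
$$\kappa M=(\Lambda\otimes M,\ D),\qquad D=d_M+\sigma-\tau.$$
Then
$$D^2=W,\qquad D\partial_a+\partial_aD=s_a.\tag{4}$$
In particular, $\kappa$ is an exact functor from factorizations on $V$ to factorizations on $X$.

## 4. Every object is built from the image of $\Phi$

**Proposition A.** *Every coherent factorization $M$ on $V$ is isomorphic in $\mathrm{Dcoh}$ to a finite iterated extension of coherent factorizations, each of which is contractible or of the form $\Phi F$ with $F$ coherent.*

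*Proof.* Put $T=\kappa M$.

**Step 1: resolve $M$.** Let
$$P=S\otimes T,\qquad d_P=1\otimes D+\theta,\qquad \theta=\sum y_a'\partial_a,$$
where $y_a'$ is multiplication by $y_a$ on the new factor $S$. By (4), $d_P^2=W+\sum s_ay_a'$. So $P$ is a factorization on $V$, with $S$ acting through the new factor.

Define $\varepsilon:P=S\otimes\Lambda\otimes M\to M$ to be multiplication on $S\otimes\Lambda^0\otimes M$ and zero in positive exterior degree. The part of $d_P$ that lowers exterior degree is $\sum(y_a'-y_a)\partial_a$, and $\varepsilon$ kills its image. It follows that $\varepsilon$ is a surjective map of factorizations.

Filter $\ker\varepsilon$ by taking as its $n$-th term the part of exterior degree at least $r-n$. The associated complex is
$$0\to S\otimes\Lambda^r\otimes M\to\cdots\to S\otimes\Lambda^1\otimes M\to\ker(S\otimes M\to M)\to0,$$
with differential $\sum(y_a'-y_a)\partial_a$. It is exact, because locally the $y_a'-y_a$ form a regular sequence on $M[y_1',\dots,y_r']$ with quotient $M$. By Lemmas 1 and 2, $\varepsilon$ is a weak equivalence.

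**Step 2: filter $T$.** By (F1), there is a periodic subsheaf $L\subset M$, coherent over $X$, that generates $M$ over $S$. Write $S^{\le n}$ for the part of $S$ of degree at most $n$, and put
$$M_n=S^{\le n}L+S^{\le n-1}d_ML.$$
Then $y_aM_n\subset M_{n+2}$. Since $d_M^2=W+Q_s$, we also have $d_MM_n\subset M_{n+1}$. The $S$-module $\operatorname{gr}M$ is generated by $\operatorname{gr}_0M$ and $\operatorname{gr}_1M$. Now put
$$T_n=\bigoplus_\ell\Lambda^\ell\otimes M_{n-\ell}.$$
These periodic sheaves are coherent over $X$ and exhaust $T$. They satisfy
$$DT_n\subset T_{n+1},\qquad\partial_aT_n\subset T_{n-1}.\tag{5}$$

For $x\in T_n^-$, equations (4) and (5) give
$$s_ax=D\partial_ax+\partial_aDx\in DT_{n-1}+T_{n-1}=T_{n-1}^+.$$
Hence *each $\mathcal H^n(T)$ is a coherent factorization on $Z$.*

We claim that *$\mathcal H^n(T)=0$ for $n\gg0$.* First equip $\operatorname{gr}T=\Lambda\otimes\operatorname{gr}M$ with the differential $\tau$ alone. Locally, this is the Koszul complex of $y_1,\dots,y_r$ on a finitely generated module over the Noetherian ring $S\otimes\mathcal R$. Its cohomology is finitely generated and killed by the $y_a$. As $X$ is quasi-compact, this complex is exact at $\operatorname{gr}_nT$ for all large $n$.

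For such an $n$, let $x\in\operatorname{gr}_nT$ satisfy $Dx=0$, and let $x_\ell$ be its term of lowest exterior degree. Only the summand $-\tau$ of $D$ lowers exterior degree, so $\tau x_\ell=0$. Write $x_\ell=-\tau z$ with $z\in\operatorname{gr}_{n-1}T$ of exterior degree $\ell+1$. Then $x-Dz$ has only terms of exterior degree greater than $\ell$. After at most $r+1$ such steps we reach zero. So $x$ is a coboundary, which proves the claim.

**Step 3: truncate $P$.** Filter $P$ by $P_n=S\otimes T_n$. Each $P_n$ is coherent over $V$, and $\theta P_n\subset P_{n-1}$ by (5). Thus $\theta$ does not affect the formation of $P_n^\pm$, and it acts as zero on $\mathcal H^n(P)$. Since $S$ is flat over $\mathcal O_X$, we get $P_n^\pm=S\otimes T_n^\pm$ and an equality of factorizations
$$\mathcal H^n(P)=\Phi\,\mathcal H^n(T).$$

For large $m$, Step 2 and Lemma 2 show that $P_m^-\to P$ is a weak equivalence. Its composite with $\varepsilon$ is a weak equivalence between coherent factorizations, so $P_m^-\cong M$ in $\mathrm{Dcoh}$. The chain (1) builds $P_m^-$ from $\Phi\mathcal H^0(T),\dots,\Phi\mathcal H^m(T)$ and the contractibles $P_n^+/P_n^-$ with $n<m$. ∎

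## 5. Full faithfulness

Regularity of $s$ enters only through the next lemma.

**Lemma 4.** *If $E$ is injective in $\mathrm{Qcoh}_GX$, then $(\Lambda\otimes E,\sigma)$ is a resolution of the subsheaf of $E$ killed by $s_1,\dots,s_r$.*

*Proof.* The zeroth cohomology is that subsheaf, so we need exactness in positive degrees.

A finite affine open cover of $X$ gives a faithfully flat map $f:\operatorname{Spec}A\to[X/G]$. Its base change to $X$ is the action map $G\times\operatorname{Spec}A\to X$, which has affine source and separated target. So $f$ is affine, and $f_*$ is exact.

Embed $f^*E$ in an injective $A$-module $J$. The adjoint map $E\to f_*J$ is injective, so it splits. It therefore suffices to treat $f_*J$. By the projection formula,
$$(\Lambda\otimes f_*J,\sigma)=f_*\operatorname{Hom}_A(K_\bullet,J),$$
where $K_\bullet$ is the Koszul complex of $f^*s$. This is exact in positive degrees because $s$ is regular and $J$ is injective. ∎

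**Proposition B.** *The functor $\Phi$ is fully faithful on $\mathrm{Dcoh}$.*

*Proof.* Let $F$ and $F'$ be coherent factorizations on $Z$. We resolve $\Phi F'$ while keeping track of polynomial degree in the $y_a$. This reduces the problem to one about ordinary complexes.

**Step 1: resolve $\Phi F'$.** A *weighted factorization* is a factorization $M$ on $V$ with a decomposition $M=\bigoplus_{n\ge0}M_{(n)}$ into periodic sheaves on $X$ such that:

- each $y_a$ raises the weight $n$ by 2;
- $d=d_0+d_1$, where $d_0$ preserves weight and $d_1$ raises it by 1.

Morphisms are required to preserve weight. Comparing weights in $d^2=W+Q_s$ gives
$$d_0^2=W,\qquad d_0d_1+d_1d_0=0,\qquad d_1^2=Q_s.$$
So weighted factorizations are the modules, graded by degree and nonnegative weight, over the Clifford algebra $C$ with these relations. This algebra is free over $S\otimes\mathcal R$ on $1,d_0,d_1,d_0d_1$, and hence flat over $\mathcal O_X$.

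Kernels and colimits of such modules are computed piece by piece. For $n\ge0$, the functor $M\mapsto M^b_{(n)}\in\mathrm{Qcoh}_GX$ has the exact left adjoint $E\mapsto C\otimes E$, with $E$ placed in degree $b$ and weight $n$. These left adjoints supply generators, so weighted factorizations form a Grothendieck category. Their exactness implies that every piece of an injective object is injective in $\mathrm{Qcoh}_GX$.

The factorization $\Phi F'=S\otimes F'$ is weighted, with $F'$ in weight 0 and $d_1=0$. Choose an injective resolution $\Phi F'\to J_\bullet$ in the weighted category, and put $I=\operatorname{Tot}J$. Give $(J_m)_{(n)}$ weight $m+n$, so that the maps $J_m\to J_{m+1}$ become part of $d_1$.

Then $I$ is weighted. By (F2), its pieces $I^b_{(n)}$ and its components $I^b$ are injective as sheaves on $X$. By (2), the inclusion $\alpha:\Phi F'\to I$ is a weak equivalence.

**Step 2: the adjoint map $\beta:F'\to\Psi I$ is a weak equivalence on $Z$.** Consider the commutative square of inclusions
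$$
\begin{array}{ccc}
F'&\longrightarrow&\kappa\Phi F'\\
{\scriptstyle\beta}\big\downarrow&&\big\downarrow{\scriptstyle\kappa\alpha}\\
\Psi I&\longrightarrow&\kappa I,
\end{array}
$$
where the horizontal maps land in exterior degree zero.

Give each $\xi_a$ weight 1, and keep only the weight-one part of each differential. This part is $0$ on $F'$, $d_1$ on $\Psi I$, and $d_1+\sigma-\tau$ in the right column. It squares to zero in each case. We obtain a square of ordinary complexes, graded by weight. Three of its sides are quasi-isomorphisms.

- *Top.* On $\kappa\Phi F'=\Lambda\otimes S\otimes F'$ the differential is $-\tau$. Locally this is the Koszul complex of the variables $y_a$ on $F'[y_1,\dots,y_r]$. Its cohomology is its weight-zero part $F'$.

- *Right.* The complex $\kappa I$ is the total complex of the first-quadrant double complex $\kappa J_\bullet$. Since $\kappa$ is exact, $\kappa J_\bullet$ resolves $\kappa\Phi F'$.

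- *Bottom.* Filter both complexes decreasingly by the weight in $I$. The filtrations are finite in each total weight. On associated graded pieces, the map is the inclusion of $(\Psi I)_{(n)}$ in $(\Lambda\otimes I_{(n)},\sigma)$. This is a quasi-isomorphism by Lemma 4.

Hence $\beta$ is a quasi-isomorphism too. Its cokernel is a factorization on $Z$, and filtering it by weight $\le n$ gives an exact associated complex. By Lemmas 1 and 2, applied on $Z$, $\beta$ is a weak equivalence.

**Step 3: compare morphisms.** There is a commutative diagram
$$
\begin{array}{ccccc}
\mathbb H(F,F')&\xrightarrow{\ \beta\ }&\mathbb H(F,\Psi I)&\longleftarrow&[F,\Psi I]\\
{\scriptstyle\Phi}\big\downarrow&&\big\downarrow&&\big\downarrow\\
\mathbb H(\Phi F,\Phi F')&\xrightarrow{\ \alpha\ }&\mathbb H(\Phi F,I)&\longleftarrow&[\Phi F,I].
\end{array}
$$
The middle and right vertical maps apply $\Phi$ and then compose with the counit $\Phi\Psi I\to I$. The right vertical map is bijective by (3). The maps labelled $\alpha$ and $\beta$ are bijective by Steps 1 and 2.

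Lemma 3 shows that the two leftward maps are bijective. For the upper one, the components of $\Psi I$ are injective on $Z$, because the right adjoint of the exact functor $j_*$ preserves injectives. For the lower one, $q^*$ and $q_*$ are exact adjoint functors, so
$$\operatorname{Ext}^n_V(q^*j_*F^b,I^c)=\operatorname{Ext}^n_X(j_*F^b,q_*I^c)=0\qquad(n>0).$$
Hence the left vertical map is bijective. ∎

## 6. Proof of the theorem

By Proposition B, $\Phi$ is a fully faithful triangulated functor. Its essential image is therefore a triangulated subcategory. In $\mathrm{Dcoh}$, contractible factorizations are zero and short exact sequences give distinguished triangles. By Proposition A, the essential image contains every object. ∎

**Remark.** Regularity cannot simply be dropped. Take $G$ trivial, $X=\operatorname{Spec}k$, $r=1$ and $s=W=0$. Then $\Phi$ sends $k$, with endomorphism ring $k$, to $\mathcal O_{\mathbb A^1}$, whose endomorphism ring is $k[y]$ by Lemma 3.
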